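\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the convexity of max intersection-complete codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex codes record which neurons fire together when each neuron responds to a convex set of stimuli. Cruz, Giusti, Itskov and Kronholm proved that a code with $k$ maximal codewords, containing all of their intersections, can be realized both by open and by closed convex sets in dimension $\max\{2,k-1\}$. We give a short, self-contained proof in which the two realizations come from the strict and the weak forms of the same inequalities. It needs no theory of non-degenerate covers, no enumeration of chambers and no induction. Its only lemma also yields their monotonicity theorem for open convex codes.
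\end{abstract}

\section{Introduction.}

Many neurons, hippocampal place cells among them \cite{OD}, fire when a stimulus falls in a roughly convex region. Suppose that neuron $i\in[n]=\{1,\dots,n\}$ fires on a subset $U_i$ of a stimulus space $X$, and write $\U=\{U_i\}_{i\in[n]}$. The \emph{codeword} of a point $x\in X$ and the \emph{code} of the cover $\U$ are
\[
c_\U(x)=\{i\in[n]\mid x\in U_i\},\qquad \code(\U,X)=\{c_\U(x)\mid x\in X\}.
\]
More generally, a \emph{code} is a non-empty family $\C$ of subsets of $[n]$. We put $U_\tau=\bigcap_{i\in\tau}U_i$, with $U_\varnothing=X$.

\begin{definition}
A code $\C$ is \emph{open convex} if it equals $\code(\U,X)$ for some $X\subseteq\R^d$, $d\ge1$, and some convex sets $U_i\subseteq X$ that are open in $\R^d$. The least such $d$ is $\odim\C$. Using closed sets instead defines \emph{closed convex} codes and $\cdim\C$. A code is \emph{max intersection-complete} if every intersection of one or more of its inclusion-maximal codewords is again a codeword.
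\end{definition}

The study of convex codes goes back to \cite{ring}. Curto et al.\ \cite{Curto} introduced max intersection-complete codes and showed that they have no local obstruction to convexity. That they are in fact convex is the main theorem of Cruz, Giusti, Itskov and Kronholm.

\begin{theorem}[{\cite[Theorem 1.2]{CGIK}}]\label{t:mic}
Every max intersection-complete code $\C$ with $k$ maximal codewords is open convex and closed convex, and
\[
\odim\C\le\max\{2,k-1\},\qquad \cdim\C\le\max\{2,k-1\}.
\]
\end{theorem}

The proof in \cite{CGIK} has three stages. The first realizes the intersections of the maximal codewords, by computing the code chamber by chamber in the facet arrangement of a simplex (Proposition 4.3 there). The second adds the other codewords inductively, cutting one cap at a time from a ball and checking that the old codewords and the inductive hypothesis survive (Lemmas 3.1, 5.6 and 5.7). The third passes from open sets to closed ones. It rests on a theory of \emph{non-degenerate} covers (Theorem 2.12 and Section 5.2), and non-degeneracy has to be carried through both earlier stages.

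We know of no other proof of the full statement. For the smaller class of codes closed under all intersections, there are separate closed realizations in \cite[Lemma 5.9]{CGIK} and in the work of Jeffs \cite{Jeffs}, who also showed that the bound on $\odim\C$ is attained for every $k\ge3$.

Here we give a simpler proof of Theorem \ref{t:mic}. Its geometric ingredients are not new. The simplex arrangement and the cutting of caps are from \cite{CGIK}, and disjoint caps of a disk were used for $k=1$ in \cite[Lemma 2.5]{Curto}. The simplification comes from two changes.
\begin{itemize}
\item We give \emph{every} codeword its own cap, including the maximal ones and those already realized. Nothing then needs to be protected from the cuts, so all of them are made at once. The initial cover need not realize any particular code, as long as it has no codeword outside $\C$.
\item We never take a closure. Each set is a ball with some half-spaces removed, and the codeword of a point depends only on which half-spaces contain it. The argument is the same whether the half-spaces are closed or open, so the third stage disappears.
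\end{itemize}

The whole proof consists of Lemma \ref{l:caps} and two paragraphs in Section \ref{s:mic}, and it cites no other result. The same lemma gives the second main result of \cite{CGIK}.

\begin{theorem}[{\cite[Theorem 1.3]{CGIK}}]\label{t:mon}
Let $\C\subseteq\D$ be codes with the same maximal codewords. If $\C$ is open convex, then so is $\D$, and $\odim\D\le\odim\C+1$.
\end{theorem}

\section{Convex codes and spherical caps.}\label{s:caps}

We treat the \emph{open case} and the \emph{closed case} together, by means of the following notation in $\R^d$:
\[
\begin{array}{lll}
\text{open case:} & B=\{x\mid \|x\|<1\}, & H(p,t)=\{x\mid\langle x,p\rangle\ge t\};\\[3pt]
\text{closed case:} & B=\{x\mid \|x\|\le1\}, & H(p,t)=\{x\mid\langle x,p\rangle> t\}.
\end{array}
\]
Thus $B$ and the complement of each $H(p,t)$ are open convex sets in the open case, and closed convex sets in the closed case.

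\begin{lemma}\label{l:caps}
Let $d\ge2$, and let $U_1,\dots,U_n\subseteq X\subseteq\R^d$ be open (respectively, closed) convex sets. Let $\C$ be a code such that
\begin{itemize}
\item[(a)] $\code(\U,X)\subseteq\C$, and
\item[(b)] for each $\tau\in\C$, the interior of $U_\tau$ contains a unit vector.
\end{itemize}
Then $\C=\code(\V,X\cap B)$ for some open (respectively, closed) convex sets $V_i\subseteq X\cap B$.
\end{lemma}

\begin{proof}
Since $d\ge2$, an open set that meets the unit sphere does so in infinitely many points. By (b) we can therefore choose \emph{distinct} unit vectors $p_\tau$ interior to $U_\tau$, one for each $\tau\in\C$. Take $r\in(0,1)$ so small that the closed balls of radius $r$ about the points $p_\tau$ are pairwise disjoint and lie in the respective sets $U_\tau$. Put $H_\tau=H(p_\tau,1-r^2/2)$. The cap $B\cap H_\tau$ contains $(1-r^2/4)p_\tau$, and each of its points satisfies
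\[
\|x-p_\tau\|^2\le 2-2\langle x,p_\tau\rangle\le r^2 .
\]
So the caps are non-empty and pairwise disjoint, and $B\cap H_\tau\subseteq U_\tau$. Define the open (respectively, closed) convex sets
\[
V_i=(U_i\cap B)\setminus\bigcup_{\tau\in\C,\ i\notin\tau}H_\tau .
\]
A point of the cap $B\cap H_\tau$ lies in $U_\tau$ and in no other cap, so its codeword for $\V$ is exactly $\tau$. Hence every word of $\C$ occurs. A point $x\in X\cap B$ outside all the caps has $c_\V(x)=c_\U(x)$, which belongs to $\C$ by (a). Hence no other word occurs.
\end{proof}

\section{Adding non-maximal codewords.}\label{s:mon}

For Theorem \ref{t:mon} we apply the lemma to the cylinders over a given realization, as in \cite[Section 3]{CGIK}. This section is not used in the proof of Theorem \ref{t:mic}.

\begin{proof}[Proof of Theorem \ref{t:mon}]
If $\C=\{\varnothing\}$, then $\D=\C$. Otherwise let $\C=\code(\U,X)$ be an open convex realization in $\R^d$, with $d=\odim\C$. For each maximal codeword $\sigma$, the set $U_\sigma$ is open and non-empty. After rescaling, it has an interior point $x_\sigma$ with $\|x_\sigma\|<1$. The sets $U_i\times\R$ in $X\times\R\subseteq\R^{d+1}$ have code $\C\subseteq\D$. Each $\tau\in\D$ lies in a maximal codeword $\sigma$, and the unit vector $\bigl(x_\sigma,\sqrt{1-\|x_\sigma\|^2}\bigr)$ is interior to $U_\sigma\times\R\subseteq U_\tau\times\R$. Lemma \ref{l:caps} now realizes $\D$ in $\R^{d+1}$.
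\end{proof}

The closed analogue of Theorem \ref{t:mon} is false in general \cite[Theorem 3.2]{GJMS}. The proof above does apply to a closed realization in $\R^d$ in which $U_\sigma$ has an interior point for every maximal $\sigma$, and it then gives $\cdim\D\le d+1$. Closed convexity of $\D$ was noted in \cite[Section 3.1]{GJMS} under the assumption that the regions of all codewords are top-dimensional.

\section{Open and closed realizations of max intersection-complete codes.}\label{s:mic}

We now prove the main result, with a ball as the stimulus space.

\medskip
\noindent\textbf{Theorem \ref{t:mic}.} Let $\C$ be a max intersection-complete code with $k$ maximal codewords, and let $d=\max\{2,k-1\}$. Then $\C$ is the code of open convex sets in the open unit ball of $\R^d$, and also of closed convex sets in the closed unit ball.

\begin{proof}
Fix either case. List the maximal codewords as $\sigma_0,\dots,\sigma_d$, with repetitions if $k\le2$. Let $u_0,\dots,u_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^d$, so that $\sum_a u_a=0$ and $\langle u_a,u_b\rangle=-1/d$ for $a\ne b$. Put
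\[
G_a=H\Bigl(u_a,-\frac1{2d}\Bigr),\qquad
U_i=\R^d\setminus\bigcup_{a\,:\ i\notin\sigma_a}G_a .
\]
The sets $U_i$ are convex, and they are open in the open case and closed in the closed case. It remains to check the hypotheses of Lemma \ref{l:caps} with $X=\R^d$.

For (a), let $x\in\R^d$. The numbers $\langle x,u_a\rangle$ sum to zero, so one of them is non-negative and $x$ lies in at least one $G_a$. By the definition of the $U_i$,
\[
c_\U(x)=\bigcap_{a\,:\ x\in G_a}\sigma_a ,
\]
and this belongs to $\C$ by hypothesis. For (b), let $\tau\in\C$ and choose $a$ with $\tau\subseteq\sigma_a$. Then $U_\tau$ contains $\R^d\setminus\bigcup_{b\ne a}G_b$. This set is a neighborhood of the unit vector $u_a$, because $\langle u_a,u_b\rangle=-1/d<-1/(2d)$ for all $b\neq a$.
\end{proof}

Written out, the open realization is
\begin{equation}\label{e:explicit}
V_i=\left\{x\in\R^d\ \middle|\
\begin{array}{ll}
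\|x\|<1, &\\[2pt]
\langle x,u_a\rangle<-\frac1{2d} & \text{whenever } i\notin\sigma_a,\\[2pt]
\langle x,p_\tau\rangle<1-\frac{r^2}{2} & \text{whenever } i\notin\tau\in\C
\end{array}\right\}.
\end{equation}
The sets $U_i$ of the closed case contain those of the open case, so the same $p_\tau$ and $r$ serve for both. A closed realization $\W=\{W_i\}$ is therefore obtained by changing every $<$ in \eqref{e:explicit} to $\le$.

\section{Appendix: conventions and non-degeneracy.}

Nothing in this section is needed for the proofs above.

\subsection{The empty codeword.}
Some authors assume $\varnothing\in\C$ and require $X=\R^d$. Our realizations then work unchanged, because every point outside $B$ has the empty codeword. Others ask only that the \emph{non-empty} intersections of maximal codewords belong to $\C$. If such a code omits $\varnothing$, realize $\C\cup\{\varnothing\}$, which has the same maximal codewords, and shrink the stimulus space to the union of the realizing sets. So Theorem \ref{t:mic} holds under each convention.

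\subsection{The realization is non-degenerate.}
The \emph{atom} of $\sigma$ is the set of points of $\R^d$ with codeword $\sigma$. A cover $\V$ is \emph{non-degenerate} \cite[Definition 2.10]{CGIK} if
\begin{itemize}
\item[(i)] each non-empty intersection of an atom with an open set has an interior point, and
\item[(ii)] $\bigcap_{i\in\sigma}\partial V_i\subseteq\partial V_\sigma$ for every non-empty $\sigma\subseteq[n]$.
\end{itemize}
The construction in \cite{CGIK} has this property, and later work makes use of it \cite[Lemma 6.9]{MRS}. For our construction it can be deduced afterwards from the theorem. The two segment arguments below are those of \cite[Lemmas 5.2 and 5.3]{CGIK}.

\begin{proposition}
The cover \eqref{e:explicit} is non-degenerate.
\end{proposition}

\begin{proof}
For (ii), let $x\in\bigcap_{i\in\sigma}\partial V_i$. Then $x\in W_\sigma$. Since $\W$ and $\V$ both realize $\C$, the set $\sigma$ lies in a codeword, and so there is a point $y\in V_\sigma$. The half-open segment $[y,x)$ lies in each of the open convex sets $V_i$, $i\in\sigma$, while $x$ lies in none of them. Thus $x\in\partial V_\sigma$.

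For (i), let $O$ be an open neighborhood of a point $x$, and put $\rho=\{j\mid x\in\partial V_j\}$. Shrink $O$ so that membership in each $V_j$ with $j\notin\rho$ is constant on $O$. If $\rho=\varnothing$, then $O$ lies in the atom of $x$. Otherwise $V_\rho$ is open, bounded and, by the previous paragraph, non-empty. For small $\varepsilon>0$, the open set $\{x+\varepsilon(x-y)\mid y\in V_\rho\}$ lies in $O$. It misses every $V_j$ with $j\in\rho$, since otherwise $x\notin V_j$ would lie between two points of $V_j$. It is therefore contained in the atom of $x$.
\end{proof}

\end{document}
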